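\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\IA}{\mathbb{IA}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Ca}{\mathsf{C}_{\mathbf{a},0}}
\newcommand{\Cz}{\mathsf{C}_0}
\newcommand{\tpi}{\frac{1}{2\pi\mathrm{i}}}

\title{\large\bf A SHORT PROOF OF THE DETERMINANTAL FORMULA FOR PUSH-BLOCK DYNAMICS IN INHOMOGENEOUS SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The aim of this note is to give a short, self-contained proof of a theorem of Assiotis \cite{A}. The theorem concerns push-block dynamics on interlacing arrays in inhomogeneous space, made of Bernoulli steps, geometric steps and continuous-time jumps. It says that, from the fully-packed configuration, the correlation functions are determinantal with an explicit kernel. The proof rests on two observations. First, the push-block rule is the conditional law of a monotone random map given some values of its dual. Second, the total weight of the arrays with a given top level which contain given sites is a single determinant, and the dynamics make this determinant block triangular. The argument also removes the upper bound on the geometric parameters assumed in \cite{A}.
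\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to explain, by elementary means, why push-block dynamics remain exactly solvable when the jump probabilities of a particle depend on its position. In homogeneous space these dynamics were studied by Borodin and Ferrari \cite{BF} and by Warren and Windridge \cite{WW}, following the Brownian construction of Warren \cite{W}. Assiotis introduced spatial inhomogeneity, first in continuous time \cite{A2} and then for Bernoulli and geometric steps \cite{A}. The first main result of the latter paper, \cite[Theorem 2.9]{A}, gives all the correlation functions of the array after any combination of the three dynamics. This is the theorem we reprove.

The original proof occupies Sections 3 to 7 of \cite{A}. It develops a theory of expansions in a family of polynomials, and obtains a two-level intertwining by a different argument for each of the three dynamics. It then uses Doob transforms and the theory of Markov functions \cite{RP} to find the law of the array. Finally it applies the Eynard--Mehta theorem and solves a biorthogonalisation problem. The proof below needs only coin tossing, row and column operations, and residues. It has three parts.

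\begin{itemize}
\item We realise one step of a particle as a random map $F$ with a dual map $G$. Conditioning $F$ on values of $G$ produces exactly the push-block rule, for Bernoulli and geometric steps alike. The intertwining then takes one line, see Section \ref{SecInter}.
\item We write the weight of the arrays through a given set of sites as one determinant, see Section \ref{SecCount}.
\item We check that the dynamics annihilate an off-diagonal block of this determinant. One of the two diagonal blocks is the matrix of the correlation kernel, see Section \ref{SecKernel}.
\end{itemize}

No result from \cite{A}, or from any of the other references, is used in the proof. In the next section we state the theorem and say where the ideas come from.

\section{Models and results}

\subsection{Notation and terminology}

Let $\mathbb{Z}_+=\{0,1,2,\dots\}$. Fix a sequence $\mathbf{a}=(a_x)_{x\in\mathbb{Z}_+}$ with $\inf_x a_x>0$ and $\sup_x a_x<\infty$, and put
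\[
p_x(w)=\prod_{k=0}^{x-1}\Big(1-\frac{w}{a_k}\Big),\qquad x\in\mathbb{Z}_+.
\]
Let $\WW_n$ be the set of $\bx\in\mathbb{Z}_+^n$ with $x_1<\dots<x_n$. For $\bx\in\WW_n$ and $\by\in\WW_{n+1}$, write $\bx\prec\by$ if $y_i\le x_i<y_{i+1}$ for $1\le i\le n$. An \emph{array} is a sequence $X=(\bx^{(1)}\prec\bx^{(2)}\prec\cdots)$ of \emph{levels} $\bx^{(n)}\in\WW_n$, and $\IA_N$ denotes the set of arrays with $N$ levels. The \emph{fully-packed} array has $\bx^{(n)}=(0,1,\dots,n-1)$ for every $n$.

A \emph{site} is a pair $z=(n,x)$ with $n\ge1$ and $x\in\mathbb{Z}_+$, and $n$ is its level. We identify an array with its set of occupied sites $(n,x^{(n)}_i)$.

\subsection{The dynamics and the correlation kernel}

We recall the dynamics of \cite[Definitions 2.4, 2.5 and 2.7]{A}. In each of them the first $N$ levels evolve autonomously, and each comes with a function that we call its \emph{symbol}.

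\begin{defn}[Pure-birth dynamics]
Independently of the others, a particle at $x$ tries to jump to $x+1$ at rate $a_x$. A jump of $x^{(n)}_i$ is cancelled if $x^{(n)}_i=x^{(n-1)}_i$. Otherwise it takes place, and the particles $x^{(n+1)}_{i+1},x^{(n+2)}_{i+2},\dots$ are pushed by one step as far as is needed to preserve interlacing. A period of length $t$ has symbol $e^{-tw}$.
\end{defn}

\begin{defn}[Bernoulli and geometric steps]\label{DefSteps}
The levels are updated from the bottom up. Suppose that level $n\ge0$ has just moved from $\bx$ to $\bx'$ and that level $n+1$ is at $\by$. Put $x_0=x_0'=-1$ and $x_{n+1}=x'_{n+1}=\infty$. The particles $y_i$ move independently to new positions $y_i'$, as follows.
\begin{itemize}
\item \emph{Bernoulli step}, with $0\le\alpha\le(\sup_k a_k)^{-1}$ and symbol $1-\alpha w$. Put $q_k=\alpha a_k$. If $y_i=x_i'$, the particle is blocked and $y_i'=y_i$. If $y_i=x'_{i-1}$, it is pushed and $y_i'=y_i+1$. Otherwise it moves one step to the right with probability $q_{y_i}$, and stays with probability $1-q_{y_i}$.
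\item \emph{Warren--Windridge geometric step}, with $\beta\ge0$ and symbol $(1+\beta w)^{-1}$. Put $q_k=\beta a_k/(1+\beta a_k)$. The particle is pushed to $s=\max\{y_i,x'_{i-1}+1\}$, chooses $k\ge s$ with probability $q_s\cdots q_{k-1}(1-q_k)$, and moves to $y_i'=\min\{k,x_i\}$.
\end{itemize}
We write $R(\by'\mid\bx,\bx',\by)$ for the probability that the outcome is $\by'$.
\end{defn}

\begin{thm}\label{Main}
Start from the fully-packed array. Perform, in any order, finitely many Bernoulli steps with parameters $0\le\alpha_i\le(\sup_k a_k)^{-1}$, geometric steps with parameters $\beta_i\ge0$, and periods of pure-birth dynamics of total length $t$. Let $\mathsf{X}$ be the resulting array and let
\[
f(w)=e^{-tw}\prod_i(1-\alpha_iw)\prod_i(1+\beta_iw)^{-1}
\]
be the product of the symbols. Then, for every finite set of sites $S$,
\begin{equation}\label{EqMain}
\PP(S\subset\mathsf{X})=\det\big(\mathfrak{K}_f[z;z']\big)_{z,z'\in S},
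\end{equation}
where
\begin{align}
\mathfrak{K}_f[(n_1,x_1);(n_2,x_2)]={}&\frac{\mathbf{1}_{n_2>n_1}}{a_{x_1}}\tpi\oint_{\Ca}\frac{p_{x_2}(w)}{p_{x_1+1}(w)\,w^{n_2-n_1}}\,dw\nonumber\\
&-\frac{1}{a_{x_1}}\frac{1}{(2\pi\mathrm{i})^2}\oint_{\Ca}dw\oint_{\Cz}du\,\frac{p_{x_2}(u)f(w)}{p_{x_1+1}(w)f(u)}\frac{w^{n_1}}{u^{n_2}}\frac{1}{w-u}.\label{EqKernel}
\end{align}
Both contours are simple, closed and positively oriented. The contour $\Ca$ has $0$ and all the $a_x$ inside it and the points $-\beta_i^{-1}$ outside. The contour $\Cz$ lies inside $\Ca$, and has $0$ inside it and the points $\alpha_i^{-1}$ outside.
\end{thm}

\begin{rmk}
In \cite[Theorem 2.9]{A} it is also assumed that $\beta_i<(\sup_k a_k-\inf_k a_k)^{-1}$. Remark 2.13 there predicts that this assumption is unnecessary, and Theorem \ref{Main} confirms it.
\end{rmk}

\begin{rmk}
In the statement of \cite[Theorem 2.9]{A} the single integral carries a minus sign. This is a misprint: the derivation in \cite[Section 7]{A} gives the sign in \eqref{EqKernel}. For a quick check take $a_x\equiv1$, $f\equiv1$ and $S=\{(1,0),(2,1)\}$, so that $\PP(S\subset\mathsf{X})=1$. Formula \eqref{EqKernel} gives the matrix $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. The other sign gives $\left(\begin{smallmatrix}1&-2\\-1&1\end{smallmatrix}\right)$, whose determinant is $-1$.
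\end{rmk}

\subsection{Relation to previous works and techniques}

The model and the kernel are due to Assiotis \cite{A}, and the case $f(w)=e^{-tw}$ is in \cite{A2}. We know of no other proof of the general case. The recent paper \cite{AN} studies the same Markov chains but a different question, namely their collision times.

We begin with Sections \ref{SecOneD} and \ref{SecInter}. The map $F$ is one step of the coalescing flow of \cite[Section 5.1]{A}, and $G$ is its pathwise Siegmund dual \cite{S}. Lemma \ref{LemKM} is a form of the Karlin--McGregor formula \cite{KM}. Finding the law of the array from an intertwining is the strategy of \cite{W,WW,BF}. Warren \cite{W} related interlacing processes to a coalescing flow and its dual, and explained his intertwining by time reversal. These ideas were extended to diffusions in \cite{AOW} and to birth and death chains in \cite{A3}. In those papers, as in \cite{A}, the flow is tied to the interacting system through a block determinant.

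We bypass that determinant by conditioning on the dual. The idea behind this is due to Soucaliuc, T\'oth and Werner \cite{STW}: given some backward paths of a coalescing flow, the forward paths are reflected from them. Our contribution is to notice that the two rules of Definition \ref{DefSteps} are exactly reflections of this kind. The source paper notes that it could not recover the dynamics from the flow.

We now turn to Sections \ref{SecCount} and \ref{SecKernel}. For $S=\emptyset$, Proposition \ref{PropCount} is the familiar summation of a determinant over interlacing variables, compare \cite[Section 3]{W}. For general $S$ it takes the place of the Eynard--Mehta theorem for a growing number of particles \cite{BR,BFPS}. Recognising a kernel from a recurrence and a boundary condition is the point of view of the inverse Kasteleyn matrix \cite{K}, see \cite{P} for its relation to interlacing arrays. Continuous time is reached as a limit of Bernoulli steps, as in \cite{BF}.

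\paragraph{Organisation of the paper}
Section \ref{SecOneD} treats particles without interaction and Section \ref{SecInter} proves the intertwining. Section \ref{SecCount} counts arrays through given sites. Section \ref{SecKernel} completes the proof of Theorem \ref{Main}.

\section{One-dimensional dynamics and random maps}\label{SecOneD}

In this section and the next we fix one Bernoulli or geometric step. We take its parameter to be positive, since otherwise the step does nothing.

\begin{defn}
Let $(\xi_k)_{k\in\mathbb{Z}_+}$ be independent $\{0,1\}$-valued coins with $\PP(\xi_k=1)=q_k$, and put $\xi_{-1}=0$. For $k\in\mathbb{Z}_+$ define
\begin{align*}
F(k)&=k+\xi_k, & G(k)&=k-\xi_k &&\text{(Bernoulli)},\\
F(k)&=\min\{j\ge k:\xi_j=0\}, & G(k)&=\max\{j\le k:\xi_j=0\} &&\text{(geometric)}.
\end{align*}
These maps act on vectors coordinatewise. For $\by,\by'\in\WW_n$ put $P_n(\by,\by')=\PP(F(\by)=\by')$.
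\end{defn}

The map $F$ is nondecreasing, and $F(k)$ has the law of a free particle after one step from $k$. For a function $g$ on $\mathbb{Z}_+$, set
\[
Tg(k)=\mathbb{E}\,g(F(k)),\qquad Lg(k)=a_k\big(g(k)-g(k+1)\big).
\]
The jumps $F(k)-k$ have exponential tails, uniformly in $k$. Hence $T$, like $L$, preserves the class of functions of polynomial growth.

\begin{lem}\label{LemT}
On functions of polynomial growth, $T=I-\alpha L$ for a Bernoulli step and $T(I+\beta L)=I$ for a geometric step.
\end{lem}

\begin{proof}
The first identity is immediate. For the second, note that $(1-q_k)(g+\beta Lg)(k)=g(k)-q_kg(k+1)$. Therefore
\[
T(g+\beta Lg)(x)=\sum_{k\ge x}q_x\cdots q_{k-1}\big(g(k)-q_kg(k+1)\big),
\]
which telescopes to $g(x)$ because $\sup_k q_k<1$.
\end{proof}

\begin{lem}\label{LemKM}
Let $v:\mathbb{Z}_+\to\mathbb{C}^d$ have polynomial growth and let $\omega$ be an alternating $n$-linear form on $\mathbb{C}^d$. Then, for $\by\in\WW_n$,
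\[
\sum_{\by'\in\WW_n}P_n(\by,\by')\,\omega\big(v(y_1'),\dots,v(y_n')\big)=\omega\big(Tv(y_1),\dots,Tv(y_n)\big).
\]
\end{lem}

\begin{proof}
If $F(\by)\notin\WW_n$ then two of its coordinates are equal. So the left side equals $\mathbb{E}\,\omega(v(F(y_1)),\dots,v(F(y_n)))$. For a Bernoulli step the $F(y_i)$ are independent, and we are done.

For a geometric step put $y_{n+1}=\infty$ and $V_i=v(F(y_i))\mathbf{1}_{F(y_i)<y_{i+1}}$. When $F(y_i)\ge y_{i+1}$ we have $F(y_i)=F(y_{i+1})$, so we may replace each $v(F(y_i))$ by $V_i$. The $V_i$ are independent, since $V_i$ depends only on the coins in $[y_i,y_{i+1})$. Moreover $\mathbb{E}V_n=Tv(y_n)$, and for $i<n$,
\[
\mathbb{E}V_i=Tv(y_i)-\PP(F(y_i)\ge y_{i+1})\,Tv(y_{i+1}).
\]
The subtracted terms do not change the value of $\omega$.
\end{proof}

\section{An intertwining}\label{SecInter}

For $\bx\in\WW_n$ put $\pi(\bx)=\prod_{i=1}^n a_{x_i}^{-1}$. The next lemma is the key to the dynamics.

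\begin{lem}\label{LemDual}
Let $\bx,\bx'\in\WW_n$ and $\by\in\WW_{n+1}$, with $\bx\prec\by$.
\begin{enumerate}
\item[(a)] For $j,k\in\mathbb{Z}_+$, we have $F(j)\le k$ if and only if $j\le G(k)$.
\item[(b)] $\pi(\bx)\,\PP(F(\bx)=\bx')=\pi(\bx')\,\PP(G(\bx')=\bx)$.
\item[(c)] If $\PP(G(\bx')=\bx)>0$, the law of $F(\by)$ given $G(\bx')=\bx$ is $R(\,\cdot\mid\bx,\bx',\by)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Bernoulli step.} In (a), both inequalities say that either $j<k$, or $j=k$ and $\xi_k=0$.

The two events in (b) are empty unless $x_i'-x_i\in\{0,1\}$ for all $i$. In that case the first prescribes the values $x_i'-x_i$ for the coins at the $x_i$, and the second prescribes the same values for the coins at the $x_i'$. As $q_k$ is proportional to $a_k$, (b) follows.

For (c), the conditioning fixes only the coins at the $x_i'$. Since $y_i\le x_i<y_{i+1}$, a particle of $\by$ can sit at $x_i'$ in just two ways. Either $y_i=x_i'=x_i$, and then the coin is $0$ and the particle is blocked. Or $y_{i+1}=x_i'=x_i+1$, and then the coin is $1$ and the particle is pushed. Every other particle uses a fresh coin of its own.

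\emph{Geometric step.} In (a), both inequalities say that some coin in $[j,k]$ is $0$.

The two events in (b) are empty unless $x_i\le x_i'<x_{i+1}$ for all $i$. In that case, on each of the disjoint intervals $[x_i,x_i']$, the first event prescribes the word $1\cdots10$ and the second prescribes the word $01\cdots1$. As $q_k/(1-q_k)$ is proportional to $a_k$, (b) follows.

For (c), look at the interval $(x_{i-1},x_i]$, which contains $y_i$. After conditioning, its coins are $1$ on $(x_{i-1},x'_{i-1}]$, fresh on $(x'_{i-1},x_i)$, and $0$ at $x_i$ if $i\le n$. So the particle is carried to $\max\{y_i,x'_{i-1}+1\}$, goes on as a free particle, and stops at $x_i$ at the latest. Different particles use disjoint intervals, so they move independently.
\end{proof}

\begin{defn}
Give $X\in\IA_N$ the weight $\wt(X)=\prod_{n=1}^{N-1}\pi(\bx^{(n)})$. For $\by\in\WW_N$ put $\Lambda_N(\by,X)=\wt(X)\mathbf{1}_{\bx^{(N)}=\by}$. Let $Q_N$ be the transition matrix of the step on $\IA_N$.
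\end{defn}

\begin{prop}\label{PropInter}
For all $N\ge1$ we have $\Lambda_NQ_N=P_N\Lambda_N$.
\end{prop}

\begin{proof}
Let $\by,\by'\in\WW_{n+1}$ and $\bx'\prec\by'$. By (b) and (c),
\begin{equation}\label{EqTwo}
\sum_{\bx\prec\by}\pi(\bx)P_n(\bx,\bx')R(\by'\mid\bx,\bx',\by)
=\pi(\bx')\,\PP\big(G(\bx')\prec\by,\ F(\by)=\by'\big)
=\pi(\bx')P_{n+1}(\by,\by').
\end{equation}
For the last equality, (a) turns $F(y_i)\le x_i'<F(y_{i+1})$ into $y_i\le G(x_i')<y_{i+1}$, so the condition $G(\bx')\prec\by$ is automatic.

We now use induction on $N$, the case $N=1$ being $Q_1=P_1$. Let $X'\in\IA_n$ have top level $\bx'\prec\by'$. By Definition \ref{DefSteps} and the induction hypothesis,
\begin{align*}
\Lambda_{n+1}Q_{n+1}\big(\by,(X',\by')\big)
&=\sum_{\bx\prec\by}\pi(\bx)\,\Lambda_nQ_n(\bx,X')\,R(\by'\mid\bx,\bx',\by)\\
&=\wt(X')\sum_{\bx\prec\by}\pi(\bx)P_n(\bx,\bx')R(\by'\mid\bx,\bx',\by).
\end{align*}
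By \eqref{EqTwo} this is $P_{n+1}(\by,\by')\,\wt(X',\by')$, as required.
\end{proof}

\section{Arrays through prescribed sites}\label{SecCount}

We need two families of functions of a site $(n,x)$. For $j\ge1$, let $\Phi_j(n,x)$ be the coefficient of $u^{n-j}$ in $p_x(u)$. For a site $z=(m,\ell)$, put
\[
r_z(w)=\frac{w^m}{a_\ell\,p_{\ell+1}(w)},\qquad
A_z(n,x)=\mathbf{1}_{n>m}\,\tpi\oint_{\Ca}r_z(w)\frac{p_x(w)}{w^n}\,dw.
\]
Thus $A_z$ is the first term of \eqref{EqKernel}, and it vanishes on all levels up to and including that of $z$. The function $\Phi_j$ vanishes below level $j$ and equals $1$ on level $j$.

\begin{lem}\label{LemRec}
With $L$ acting in the variable $x$,
\[
L\Phi_j(n+1,x)=\Phi_j(n,x),\qquad LA_z(n+1,x)=A_z(n,x)-\mathbf{1}_{(n,x)=z}.
\]
\end{lem}

\begin{proof}
The operator $L$ multiplies $p_x(w)$ by $w$. This proves both identities, except for the second when $n=m$. In that case the left side is the integral of $p_x(w)/(a_\ell p_{\ell+1}(w))$ over $\Ca$, divided by $2\pi\mathrm{i}$. The integrand is a polynomial if $x>\ell$, equals $1/(a_\ell-w)$ if $x=\ell$, and is $O(w^{-2})$ at infinity if $x<\ell$. So the left side is $-\mathbf{1}_{x=\ell}$.
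\end{proof}

\begin{defn}
Let $\by\in\WW_n$ and let $S$ be a finite set of sites below level $n$. Define
\[
\Delta_n(\by,S)=\det\begin{pmatrix}\Phi_j(n,y_i)&\Phi_j(z')\\ A_z(n,y_i)&A_z(z')\end{pmatrix}.
\]
The rows are indexed by $j=1,\dots,n$ and $z\in S$, and the columns by $i=1,\dots,n$ and $z'\in S$, with the same order on $S$ for both.
\end{defn}

\begin{prop}\label{PropCount}
We have $\displaystyle\Delta_n(\by,S)=\sum_{X\in\IA_n}\Lambda_n(\by,X)\,\mathbf{1}_{S\subset X}$.
\end{prop}

\begin{proof}
For $n=1$ the set $S$ is empty and both sides equal $1$. Now let $\by\in\WW_{n+1}$, and write $S=S'\cup S''$, where $S'$ lies below level $n$ and $S''$ on level $n$. By induction it is enough to show that
\begin{equation}\label{EqStep}
\Delta_{n+1}(\by,S)=\sum_{\bx\prec\by}\pi(\bx)\,\mathbf{1}_{S''\subset\{n\}\times\bx}\,\Delta_n(\bx,S').
\end{equation}

For $i=1,\dots,n$ in turn, subtract column $i+1$ from column $i$. The row of $\Phi_{n+1}$ is now zero except for a $1$ on the diagonal, so we delete this row and column $n+1$. Let $v(z)$ be the vector of values at a site $z$ of the functions in the remaining rows. Let $e_z$ be the unit vector of row $z$ if $z\in S$, and $e_z=0$ otherwise. Since $g(k)-g(k+1)=a_k^{-1}Lg(k)$, Lemma \ref{LemRec} shows that column $i$ is
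\[
v(n+1,y_i)-v(n+1,y_{i+1})=\sum_{y_i\le x_i<y_{i+1}}a_{x_i}^{-1}\big(v(n,x_i)-e_{(n,x_i)}\big).
\]
Hence $\Delta_{n+1}(\by,S)=\sum_{\bx\prec\by}\pi(\bx)D(\bx)$, where $D(\bx)$ is the determinant with columns $v(n,x_i)-e_{(n,x_i)}$ for $i\le n$, followed by $v(z)$ for $z\in S$.

Let $z\in S''$. The function $A_z$ vanishes at every site appearing in $D(\bx)$, so row $z$ is zero unless $z=(n,x_i)$ for some $i$. This accounts for the indicator in \eqref{EqStep}. If $z=(n,x_i)$, subtracting column $i$ from column $z$ turns the latter into $e_z$, and we may delete row and column $z$. Once this is done for all $z\in S''$, the terms $e_{(n,x_i)}$ have disappeared and what remains is $\Delta_n(\bx,S')$.
\end{proof}

\section{The correlation kernel}\label{SecKernel}

Suppose for now that the dynamics consist of $M$ discrete steps, with symbols $f_1,\dots,f_M$ and operators $T_1,\dots,T_M$. Put $\mathbf{T}=T_1\cdots T_M$. Writing $K_z(n,x)=\mathfrak{K}_f[z;(n,x)]$, formula \eqref{EqKernel} reads
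\begin{equation}\label{EqSplit}
K_z(n,x)=A_z(n,x)+\tpi\oint_{\Cz}b_z(u)\frac{p_x(u)}{u^n}\,du,\qquad
b_z(u)=-\frac{1}{f(u)}\,\tpi\oint_{\Ca}\frac{r_z(w)f(w)}{w-u}\,dw.
\end{equation}
The function $b_z$ is holomorphic on and inside $\Cz$. If $b_{z,k}$ are its Taylor coefficients at $0$, then
\begin{equation}\label{EqRow}
K_z=A_z+\sum_{j=1}^N b_{z,j-1}\Phi_j\qquad\text{on levels }1,\dots,N.
\end{equation}
The coefficient of $u^k$ in $p_x(u)$ is at most $(x/\inf_j a_j)^k$ in absolute value, so each $\Phi_j(n,\cdot)$ has polynomial growth.

\begin{lem}\label{LemVanish}
If $z$ lies below level $N$, then $K_z(N,\cdot)$ has polynomial growth and $\mathbf{T}K_z(N,\cdot)$ vanishes at $0,1,\dots,N-1$.
\end{lem}

\begin{proof}
For $h$ holomorphic on and inside $\Ca$, put
\[
g_h(x)=\tpi\oint_{\Ca}h(w)r_z(w)\frac{p_x(w)}{w^N}\,dw+\tpi\oint_{\Cz}h(u)b_z(u)\frac{p_x(u)}{u^N}\,du,
\]
so that $g_1=K_z(N,\cdot)$. For large $x$ the product $r_zp_x$ is a polynomial, and the only pole enclosed in either integral is the origin. Then $g_h(x)$ is a fixed linear combination of the first $N$ coefficients of $p_x$, so $g_h$ has polynomial growth.

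Applying $L$ to $g_h$ multiplies $h(w)$ by $w$. Lemma \ref{LemT} therefore gives $T_sg_h=g_{f_sh}$. For a geometric step, this follows by writing $g_h=(I+\beta L)g_{f_sh}$. Hence $\mathbf{T}g_1=g_f$.

Finally, let $x<N$ and let $w$ lie outside $\Cz$. Then
\[
\tpi\oint_{\Cz}\frac{p_x(u)}{u^N(w-u)}\,du=\frac{p_x(w)}{w^N},
\]
because the integrand is $O(u^{-2})$ at infinity and its only pole outside $\Cz$ is $u=w$. Inserting the formula \eqref{EqSplit} for $b_z$, we see that the two terms of $g_f(x)$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We first treat discrete steps. Fix $N$ larger than all the levels in $S$, and put $\boldsymbol{\delta}=(0,1,\dots,N-1)$. The fully-packed array $X^\circ$ is the only element of $\IA_N$ with top level $\boldsymbol{\delta}$. Let $\mathbf{P}$ be the product, in order, of the matrices $P_N$ of the $M$ steps. By Proposition \ref{PropInter}, the first $N$ levels of $\mathsf{X}$ have law $\mathbf{P}\Lambda_N(\boldsymbol{\delta},\cdot)/\wt(X^\circ)$. By Proposition \ref{PropCount},
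\[
\wt(X^\circ)\,\PP(S\subset\mathsf{X})=\sum_{\by\in\WW_N}\mathbf{P}(\boldsymbol{\delta},\by)\,\Delta_N(\by,S).
\]
By \eqref{EqRow} and row operations, we may replace each $A_z$ by $K_z$ in $\Delta_N(\by,S)$. The determinant is an alternating form in its first $N$ columns, so $M$ applications of Lemma \ref{LemKM} give
\[
\wt(X^\circ)\,\PP(S\subset\mathsf{X})=\det\begin{pmatrix}[\mathbf{T}\Phi_j(N,\cdot)](i-1)&\Phi_j(z')\\ [\mathbf{T}K_z(N,\cdot)](i-1)&K_z(z')\end{pmatrix}.
\]
The lower left block is zero by Lemma \ref{LemVanish}. The upper left block does not depend on $S$, and taking $S=\emptyset$ shows that its determinant is $\wt(X^\circ)$. This proves \eqref{EqMain}.

It remains to allow pure-birth dynamics. Let $\mathcal{L}$ be their generator on $\IA_N$, which is a bounded operator on $\ell^\infty(\IA_N)$. In a Bernoulli step, give each particle its own coin, which shows $1$ with probability $\alpha a_x$ if the particle is at $x$. If no coin shows $1$, nothing moves. If exactly one does, the effect is that of one attempted pure-birth jump. Two or more show $1$ with probability $O(\alpha^2)$, uniformly in the configuration. Thus $Q_N=I+\alpha\mathcal{L}+O(\alpha^2)$ in operator norm.

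Now replace each period of length $\tau$ by $k$ Bernoulli steps with $\alpha=\tau/k$, and let $k\to\infty$. Their transition matrix converges in norm to $e^{\tau\mathcal{L}}$, so the left side of \eqref{EqMain} converges. The contours are admissible for large $k$, and $(1-\tau w/k)^{\pm k}\to e^{\mp\tau w}$ uniformly on them, so the right side converges too. This completes the proof.
\end{proof}

\end{document}
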